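\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Coro}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Example}[Thm]{Example}
\newtheorem{Rems}[Thm]{Remarks}
\numberwithin{equation}{section}

\newcommand{\sH}{\mathcal H}\newcommand{\sS}{\mathcal S}
\newcommand{\sA}{\mathcal A}\newcommand{\sC}{\mathcal C}
\newcommand{\sP}{\mathcal P}\newcommand{\sU}{\mathcal U}
\newcommand{\sZ}{\mathcal Z}
\newcommand{\scR}{\mathscr R}\newcommand{\scK}{\mathscr K}
\newcommand{\fS}{\mathfrak S}\newcommand{\fD}{\mathfrak D}
\newcommand{\fl}{\mathfrak l}
\newcommand{\bfm}{\mathbf m}\newcommand{\bfa}{\mathbf a}
\newcommand{\bfc}{\mathbf c}
\newcommand{\mbz}{\mathbb Z}\newcommand{\mbn}{\mathbb N}
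\newcommand{\mbq}{\mathbb Q}
\newcommand{\la}{\lambda}\newcommand{\bla}{{\boldsymbol\lambda}}
\newcommand{\La}{\Lambda}\newcommand{\ep}{\epsilon}
\newcommand{\vtg}{{\vartriangle}}
\newcommand{\Hom}{\operatorname{Hom}}\newcommand{\End}{\operatorname{End}}
\newcommand{\sh}[1]{^{\langle #1\rangle}}
\renewcommand{\leq}{\leqslant}\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Band bases for slim cyclotomic $q$-Schur algebras]
{Band bases and central generators for slim cyclotomic $q$-Schur algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the double coset basis and the canonical basis of the affine
$q$-Schur algebra descend to integral bases of the slim cyclotomic $q$-Schur
algebra $\sS_\bfm(n,r)$ of level $m$, once the labelling matrices are confined
to a staircase band of width $mn$. Every such band works, and no other
Bruhat-closed set of positions does. We then classify the simple
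$\sS_\bfm(n,r)$-modules over any field and for all parameters. Finally, we prove
a conjecture of Deng, Du and Yang with the optimal bound: quantum affine
$\mathfrak{sl}_n$, enlarged by $\lfloor m/2\rfloor$ pairs of central generators,
maps onto $\sS_\bfm(n,r)$ for every $r$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\sH_\bfm(r)$ be the Ariki--Koike algebra \cite{AK} with parameters $q$ and
$\bfm=(u_1,\ldots,u_m)$. Its $q$-permutation modules attached to the compositions
of $r$ into $n$ parts have an endomorphism algebra $\sS_\bfm(n,r)$, which was
considered by Lin and Rui \cite{LR}. It is an idempotent truncation of the
cyclotomic $q$-Schur algebra of Dipper, James and Mathas \cite{DJM}. Deng, Du and
Yang \cite{DDY} named it the \emph{slim} cyclotomic $q$-Schur algebra. Their main
theorem \cite[Thms 4.7, 4.8]{DDY} gives an integral basis, labelled by matrices
and built from symmetric polynomials in Jucys--Murphy operators. For the group
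algebra of $\mbz_m\wr\fS_r$ this is the double coset basis when $m=2$, but in
general it is not when $m\geq3$. They applied the basis to Schur--Weyl duality
with quantum affine $\mathfrak{gl}_n$, and they studied the simple modules when
$q$ is not a root of unity.

Several developments have followed. Bases made of symmetric polynomials placed on
double cosets of $\fS_r$ now exist for affine and cyclotomic web and Schur
categories, by Song--Wang \cite{SW1} and Shen--Song--Wang \cite{SSW}. More
recently, Song and Wang \cite{SW2} have described the simple modules and
decomposition numbers of cyclotomic $q$-webs through canonical bases. They work
over $\mathbb C$, with the $u_l$ powers of $q$, and they allow all compositions of
$r$, which corresponds to $n\geq r$. For affine Schur algebras over $\mathbb C$,
simple modules are classified by tuples of polynomials; see \cite{FM,DDF,Fu} and,
in the degenerate case, \cite{BI}. Cyclotomic quotients have been related to
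truncations of shifted Yangians and to shifted quantum affine algebras in
\cite{BK,Wa}.

The affine $q$-Schur algebra has two distinguished bases of a different kind, the
double coset basis and the canonical basis \cite{Gr,Lu}. Both are labelled by
periodic $\mbz\times\mbz$ matrices. Our first result strengthens the basis theorem
of \cite{DDY} by showing that $\sS_\bfm(n,r)$ inherits them. Draw any periodic
staircase in $\mbz\times\mbz$ and take the band of width $mn$ along it. Then the
basis elements whose matrices are supported in the band map to an integral basis
of $\sS_\bfm(n,r)$ (Theorem \ref{main}). Among the sets of positions that are
closed for the Bruhat order, only bands have this property (Proposition
\ref{converse}). One particular band has the labelling set of \cite{DDY} and needs
no condition on the $u_l$; for the others the $u_l$ are assumed invertible. For
the group algebra, the double coset elements of any band give the usual double
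coset basis, at every level $m$.

Next we classify the simple $\sS_\bfm(n,r)$-modules for all $n$ and $r$, over any
field, for any $q\neq0$ and any $\bfm$ (Theorem \ref{simples}). The labels are the
cylindric multipartitions with at most $n$ rows in each component. Up to
conjugation, cylindric multipartitions are those of Foda et al.\ \cite{FLOTW}. The
proof is elementary: it produces over an arbitrary ring the divisibility chains of
polynomials that are familiar over $\mathbb C$ from \cite{FM,DDF,BI}. The theorem
removes the hypothesis on $q$ from the classification problem treated in
\cite[Thm 8.5]{DDY}. It also shows that the labelling given there fails for some
orderings of the parameters (Example \ref{counter}).

Quantum affine $\mathfrak{gl}_n$ is obtained from quantum affine $\mathfrak{sl}_n$
by adjoining infinitely many pairs of central generators. It is conjectured in
\cite[Rems 6.4(2)]{DDY} that the first $t$ pairs suffice for a surjection onto
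$\sS_\bfm(n,r)$, with $t$ independent of $r$. The bound available from \cite{DDF}
is $t=\lfloor r/n\rfloor$. We prove the conjecture with $t=\lfloor m/2\rfloor$,
and we show that no smaller $t$ works when the $u_l$ are powers of $q$ (Theorem
\ref{bound}). The last two results use the basis theorem through freeness and
surjectivity. Their further ingredient is an integral description of highest
weight spaces (Proposition \ref{top}).

Section 2 fixes notation. Band bases are constructed for Ariki--Koike algebras in
Section 3 and for $\sS_\bfm(n,r)$ in Section 4. Section 5 treats the commutative
algebras that act on highest weight spaces. The simple modules are classified in
Section 6, and the conjecture is proved in Section 7. Two lemmas of Section 5 are
proved in the appendices.

\section{Affine and cyclotomic Hecke algebras}

Let $\scR$ be a nonzero commutative ring, let $q\in\scR^\times$ and
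$\bfm=(u_1,\ldots,u_m)\in\scR^m$ with $m\geq1$, and put
$$f(z)=(z-u_1)\cdots(z-u_m).$$
Let $\sH(r)$ be the Hecke algebra of $\fS_r$, with $(T_i+1)(T_i-q)=0$. The affine
Hecke algebra $\sH_\vtg(r)$ is generated by $\sH(r)$ and commuting invertible
elements $X_1,\ldots,X_r$, subject to $T_iX_iT_i=qX_{i+1}$ and $T_iX_j=X_jT_i$ for
$j\neq i,i+1$. With $w(X_j)=X_{w(j)}$, every Laurent polynomial $g$ satisfies
\begin{equation}\label{bern}
gT_i=T_i\,s_i(g)+(1-q)X_{i+1}\partial_i(g),\qquad
\partial_i(g)=\frac{g-s_i(g)}{X_i-X_{i+1}}.
\end{equation}
Write $\sH_+(r)$ for the subalgebra generated by the $T_i$ and the $X_j$. The
Ariki--Koike algebra is $\sH_\bfm(r)=\sH_+(r)/\langle f(X_1)\rangle$. We denote
the quotient map by $\ep$ and set $L_j=\ep(X_j)$. When all $u_l$ are invertible,
$\ep$ extends to $\sH_\vtg(r)$.

Let $\La(n,r)$ be the set of compositions of $r$ into $n$ nonnegative parts. For a
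composition $\la$, let $\fS_\la$ be the Young subgroup and
$x_\la=\sum_{w\in\fS_\la}T_w$. For $\bullet\in\{\vtg,+,\bfm\}$, put
$$\sS_\bullet(n,r)=\End_{\sH_\bullet(r)}
\Big(\bigoplus_{\la\in\La(n,r)}x_\la\sH_\bullet(r)\Big),$$
and let $\fl_\la$ be the projection onto the summand $\la$. Each of these algebras
contains the $q$-Schur algebra $\sS_q(n,r)$, defined in the same way from
$\sH(r)$. If $M$ is a bimodule over the Hecke algebras of $\fS_\la$ and $\fS_\mu$,
set
$${}^\la M^\mu=\{h\in M\mid T_ih=qh\ (s_i\in\fS_\la),\ hT_j=qh\ (s_j\in\fS_\mu)\}.$$

The next lemma is \cite[Thm 3.10]{AK} and \cite[Lems 2.2, 2.3]{DDY}. The proof of
(2) given there uses only (1), so it applies to all three algebras.

\begin{Lem}\label{hom}
{\rm(1)} The elements $T_wX^\bfa$, and also the elements $X^\bfa T_w$, with
$w\in\fS_r$, form a basis of $\sH_\vtg(r)$ for $\bfa\in\mbz^r$ and of $\sH_+(r)$
for $\bfa\in\mbn^r$. For $\bfa\in\{0,\ldots,m-1\}^r$ their images form a basis of
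$\sH_\bfm(r)$.

{\rm(2)} Evaluation at $x_\mu$ identifies $\fl_\la\sS_\bullet(n,r)\fl_\mu$ with
$$x_\la\sH_\bullet(r)\cap\sH_\bullet(r)x_\mu={}^\la\sH_\bullet(r)^\mu.$$
\end{Lem}

The map $\ep$ induces an algebra homomorphism
$\widetilde\ep:\sS_+(n,r)\to\sS_\bfm(n,r)$, which extends to $\sS_\vtg(n,r)$ when
the $u_l$ are invertible.

We also need the generic case. Let $\scR_0=\mbz[q^{\pm1},u_1,\ldots,u_m]$, where
the parameters are indeterminates, and let $\scK_0$ be its fraction field. Every
$\scR$ is an $\scR_0$-algebra. Let $\sP_m(n,r)$ be the set of multipartitions
$\bla=(\la^{(1)},\ldots,\la^{(m)})$ of $r$ whose components have at most $n$ rows.

\begin{Lem}[{\cite{AK}, \cite[Cor.~4.15]{DJM}}]\label{generic}
Over $\scK_0$, the algebra $\sH_\bfm(r)$ is split semisimple, with simple modules
$S^\bla$ indexed by the multipartitions of $r$. The central polynomial
$\prod_k(z-L_k)$ acts on $S^\bla$ as $\prod(z-u_lq^{j-i})$, the product being over
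the nodes $(i,j)$ of all components $\la^{(l)}$. The multiplicity of $S^\bla$ in
$x_\mu\sH_\bfm(r)$ is the number of $m$-tuples of semistandard tableaux of shapes
$\la^{(1)},\ldots,\la^{(m)}$ with total content $\mu$. In particular,
$\sS_\bfm(n,r)$ is split semisimple over $\scK_0$ and has $|\sP_m(n,r)|$ simple
modules.
\end{Lem}

\section{Band bases for $\sH_\bfm(r)$}

Let $W$ be the group of bijections $w:\mbz\to\mbz$ with $w(j+r)=w(j)+r$. It is
generated by $\fS_r$ and $\rho:j\mapsto j+1$. For $r\geq2$ put
$s_0=\rho s_{r-1}\rho^{-1}$. Set
$$T_\rho=X_1^{-1}T_1^{-1}\cdots T_{r-1}^{-1},\qquad T_0=T_\rho T_{r-1}T_\rho^{-1}.$$
Then $T_\rho T_iT_\rho^{-1}=T_{i+1}$, with indices modulo $r$. The elements
$T_w=T_\rho^aT_{i_1}\cdots T_{i_l}$, for reduced expressions
$w=\rho^as_{i_1}\cdots s_{i_l}$, form the Iwahori--Matsumoto basis of
$\sH_\vtg(r)$; see \cite[\S\S3.2, 3.3]{DDF}. There $T_\rho$ carries an additional
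power of $q^{1/2}$, which only rescales the $T_w$.

A \emph{lower set} is a subset of $W$ that is closed downwards in the Bruhat
order. By \cite[\S8.3]{BB}, a subset is a lower set exactly when it is stable under
\emph{uncrossing}: given $j<j'$ with $w(j)>w(j')$, interchange the values
$w(j+kr)$ and $w(j'+kr)$ for all $k\in\mbz$.

For $\bfa\in\mbz^r$, define $\tau_\bfa\in W$ by $\tau_\bfa(j)=j+ra_j$ for
$1\leq j\leq r$. We write $\tau_j$ if $\bfa$ is the $j$-th unit vector. Each
$w\in W$ is uniquely of the form $\tau_\bfa y$ with $y\in\fS_r$, and we put
$$B_w=X^{-\bfa}\,\overline T_y,\qquad\text{where }\overline T_y=(T_{y^{-1}})^{-1}.$$
The following triangularity is known; compare \cite{Vi,Go}. We prove it in our
conventions.

\begin{Lem}\label{tri}
We have $B_w\in\scR^\times T_w+\sum_{w'<w}\scR T_{w'}$ for all $w\in W$. Hence, for
a lower set $W'$, the sets $\{B_w\}_{w\in W'}$ and $\{T_w\}_{w\in W'}$ are bases of
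the same $\scR$-module.
\end{Lem}

\begin{proof}
Clearly $B_{ws_i}=B_wT_i^{\pm1}$ for $1\leq i<r$. Let $w=\tau_\bfa y$ and $j=y(1)$.
Write $y=s_{j-1}\cdots s_1y'$ with $y'(1)=1$. Then $y''=\rho^{-1}y'\rho$ lies in
$\fS_{r-1}$. Since $\rho=\tau_1s_1\cdots s_{r-1}$, we have
$y\rho=\tau_js_j\cdots s_{r-1}y''$. Lengths add in $s_{j-1}\cdots s_1y'$ and in
$s_j\cdots s_{r-1}y''$, so
$$\overline T_yT_\rho
=T_{j-1}^{-1}\cdots T_1^{-1}X_1^{-1}T_1^{-1}\cdots T_{r-1}^{-1}\overline T_{y''}
=q^{1-j}X_j^{-1}\overline T_{s_j\cdots s_{r-1}y''}.$$
Thus $B_{w\rho}$ is a unit multiple of $B_wT_\rho$, and therefore $B_{ws_0}$ is a
unit multiple of $B_wT_0^{\pm1}$. It follows that, for a reduced expression
$w=\rho^as_{i_1}\cdots s_{i_l}$, the element $B_w$ is a unit multiple of
$T_\rho^aT_{i_1}^{\pm1}\cdots T_{i_l}^{\pm1}$. Now substitute
$T_i^{-1}=q^{-1}(T_i+1-q)$ and expand.
\end{proof}

\begin{Def}
A \emph{staircase of period $n$} is a weakly increasing map $\phi:\mbz\to\mbz$ with
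$\phi(j+n)=\phi(j)+n$. Its \emph{band} is
$$\Sigma_\phi=\{(i,j)\in\mbz^2\mid\phi(j)<i\leq\phi(j)+mn\}.$$
The staircase with $\phi(1)=\cdots=\phi(n)=(1-m)n$, and its band, are called
\emph{standard}.
\end{Def}

For a staircase $\phi$ of period $r$, let
$$W_\phi=\{w\in W\mid \phi(j)<w(j)\leq\phi(j)+mr\text{ for all }j\in\mbz\}.$$
This is a lower set. Indeed, if $w\in W_\phi$, $j<j'$ and $w(j)>w(j')$, then
$$\phi(j)\leq\phi(j')<w(j')<w(j)\leq\phi(j)+mr\leq\phi(j')+mr.$$

\begin{Thm}\label{hecke}
Let $\phi$ be a staircase of period $r$. If all $u_l$ are invertible, then the
elements $\ep(T_w)$, $w\in W_\phi$, form an $\scR$-basis of $\sH_\bfm(r)$. If
$\phi$ is standard, then these $T_w$ lie in $\sH_+(r)$ and the conclusion holds for
arbitrary $u_l$.
\end{Thm}

\begin{proof}
Call $\phi$ \emph{good} if the conclusion holds. By Lemma \ref{tri}, we may test
this with $B_w$ in place of $T_w$. For the standard staircase, the $B_w$ are the
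elements $X^\bfa\overline T_y$ with $\bfa\in\{0,\ldots,m-1\}^r$ and $y\in\fS_r$. So
it is good by Lemma \ref{hom}(1). From now on let the $u_l$ be invertible.

Say that two staircases $\phi,\phi'$ are \emph{adjacent} if $\phi'-\phi$ is the
characteristic function of one class $j_0+r\mbz$. We claim that $\phi$ is then good
if and only if $\phi'$ is. Replacing $\phi(j)$ by $\phi(j+b)+a$ replaces $W_\phi$
by $\rho^aW_\phi\rho^b$. This multiplies the elements $\ep(T_w)$ by fixed units on
the two sides, so it does not affect goodness. We may therefore assume that $j_0=1$
and $\phi(1)=0$.

The sets $W_\phi$ and $W_{\phi'}$ contain the same elements $w$ with
$w(1)\not\equiv1\pmod r$. Their remaining elements are the $\tau_1^kw$ with
$w\in W_\phi$ and $w(1)=1$, where $0\leq k<m$ for $W_\phi$ and $0<k\leq m$ for
$W_{\phi'}$. Now
$$\ep(B_{\tau_1^kw})=L_1^{-k}\ep(B_w).$$
Since $f(L_1)=0$ and $f(0)$ is a unit, the families $(L_1^{-k})_{0\leq k<m}$ and
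$(L_1^{-k})_{0<k\leq m}$ are related by an invertible matrix over $\scR$. This
proves the claim.

It remains to join any two staircases by a chain of adjacent ones. The maximum of
two staircases is a staircase, so it suffices to treat $\phi\leq\psi$ with
$\phi\neq\psi$. Pick $j$ with $\phi(j)<\psi(j)$, and let $j_0$ be the largest
integer with $\phi(j_0)=\phi(j)$. Then $\phi(j_0)<\phi(j_0+1)$ and
$\phi(j_0)<\psi(j_0)$. Adding $1$ to $\phi$ on $j_0+r\mbz$ therefore gives a
staircase $\phi'\leq\psi$. Induction on $\sum_{j=1}^r(\psi(j)-\phi(j))$ completes
the proof.
\end{proof}

\section{Double coset bases for $\sS_\bfm(n,r)$}

For $\la\in\La(n,r)$, define $\widetilde\la_i$ for all $i\in\mbz$ by
$\widetilde\la_i=\la_1+\cdots+\la_i$ for $0\leq i\leq n$ and
$\widetilde\la_{i+n}=\widetilde\la_i+r$. Put
$R_i^\la=\{k\in\mbz\mid\widetilde\la_{i-1}<k\leq\widetilde\la_i\}$. Let
$\Theta_\vtg(n,r)$ be the set of matrices $A=(a_{ij})_{i,j\in\mbz}$ over $\mbn$
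such that $a_{i+n,j+n}=a_{ij}$ and the entries in columns $1,\ldots,n$ sum to $r$.
The rule
$$a_{ij}=|R_i^\la\cap w(R_j^\mu)|$$
is a bijection from the triples $(\la,\fS_\la w\fS_\mu,\mu)$, with
$\la,\mu\in\La(n,r)$ and $w\in W$, onto $\Theta_\vtg(n,r)$. The double coset basis
of $\sS_\vtg(n,r)$ consists of the elements $e_A\in\fl_\la\sS_\vtg(n,r)\fl_\mu$ with
$$e_A(x_\mu)=\sum_{y\in\fS_\la w\fS_\mu}T_y;$$
see \cite{Gr} and \cite[\S3.2]{DDF}. For $\Sigma\subseteq\mbz^2$, let
$\Theta_\Sigma(n,r)$ be the set of those $A\in\Theta_\vtg(n,r)$ which vanish outside
$\Sigma$.

\begin{Thm}\label{main}
Let $\Sigma$ be the band of a staircase of period $n$. If all $u_l$ are invertible,
then
$$\{\widetilde\ep(e_A)\mid A\in\Theta_\Sigma(n,r)\}$$
is an $\scR$-basis of $\sS_\bfm(n,r)$. If $\Sigma$ is standard, then these $e_A$
lie in $\sS_+(n,r)$ and the conclusion holds for arbitrary $u_l$.
\end{Thm}

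\begin{proof}
Let $\Sigma=\Sigma_\phi$ and fix $\la,\mu\in\La(n,r)$. Define a staircase $\psi$ of
period $r$ by
$$\psi(k)=\widetilde\la_{\phi(j)}\qquad(k\in R_j^\mu).$$
It is standard if $\phi$ is. For $k\in R_j^\mu$ and $w(k)\in R_i^\la$, the condition
$(i,j)\in\Sigma$ is equivalent to $\psi(k)<w(k)\leq\psi(k)+mr$. So $W_\psi$ is the
union of the $(\fS_\la,\fS_\mu)$-double cosets whose matrices lie in
$\Theta_\Sigma(n,r)$. Hence the span $M$ of the $T_w$, $w\in W_\psi$, is a bimodule
over the Hecke algebras of $\fS_\la$ and $\fS_\mu$. By Theorem \ref{hecke},
$\ep:M\to\sH_\bfm(r)$ is an isomorphism of bimodules. It therefore restricts to an
isomorphism
$${}^\la M^\mu\longrightarrow{}^\la\sH_\bfm(r)^\mu.$$
An element $h=\sum c_wT_w$ satisfies $T_ih=qh$ if and only if $c_{s_iw}=c_w$ for all
$w$, and similarly on the right. So the double coset sums in $M$ form a basis of
${}^\la M^\mu$. Now apply Lemma \ref{hom}(2).
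\end{proof}

A matrix supported in the standard band is the same thing as an $n\times n$ array
of $m$-tuples $(a_{ij},a_{i-n,j},\ldots,a_{i-(m-1)n,j})$ with total sum $r$. This is
the labelling set of \cite[Thm 4.8]{DDY}. In particular, $\sS_\bfm(n,r)$ is free of
rank $\binom{mn^2+r-1}{r}$, it commutes with base change, and
$\widetilde\ep:\sS_+(n,r)\to\sS_\bfm(n,r)$ is surjective. We use these three facts
freely below.

The theorem has a converse. Call $\Sigma\subseteq\mbz^2$ \emph{closed} if
$\Sigma+(n,n)=\Sigma$ and
$$(i,j),(i',j')\in\Sigma,\quad i>i',\quad j<j'
\quad\Longrightarrow\quad(i',j),(i,j')\in\Sigma.$$
This is stability under uncrossing, expressed for matrix positions. Every band is
closed.

\begin{Prop}\label{converse}
Let the $u_l$ be invertible and let $\Sigma$ be closed. The elements
$\widetilde\ep(e_A)$, $A\in\Theta_\Sigma(n,r)$, form a basis of $\sS_\bfm(n,r)$ for
every $r$ if and only if $\Sigma$ is a band.
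\end{Prop}

\begin{proof}
Suppose that they form a basis for $r=1$. Each $\fl_\la\sS_\bfm(n,1)\fl_\mu$ has
rank $m$, so each column of $\Sigma$ has exactly $m$ points in every residue class
modulo $n$. Thus every column has $mn$ points and no row is empty. Let $b_j$ and
$c_j$ be the smallest and largest $i$ with $(i,j)\in\Sigma$.

If $j<j'$ and $b_j>b_{j'}$, then closedness gives $(b_{j'},j)\in\Sigma$, which is
absurd. So $j\mapsto b_j-1$ is a staircase. Now let $b_j<i<c_j$ and choose
$(i,j')\in\Sigma$. If $j'>j$, apply closedness to $(c_j,j)$ and $(i,j')$. If $j'<j$,
apply it to $(i,j')$ and $(b_j,j)$. In all cases $(i,j)\in\Sigma$. So the columns
are intervals, and $\Sigma$ is the band of this staircase. The other implication is
Theorem \ref{main}.
\end{proof}

\begin{Coro}\label{canon}
Let the $u_l$ be invertible and let $\Sigma$ be a band.
\begin{itemize}
\item[(1)] If $q=v^2$ with $v\in\scR$, then the canonical basis elements of
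$\sS_\vtg(n,r)$ labelled by $\Theta_\Sigma(n,r)$ map to a basis of $\sS_\bfm(n,r)$.
\item[(2)] If $q=1$ and $f(z)=z^m-1$, then the basis in Theorem \ref{main} consists
of the sums over the $(\fS_\la,\fS_\mu)$-double cosets of $\mbz_m\wr\fS_r$.
\end{itemize}
\end{Coro}

\begin{proof}
Keep the notation of the proof of Theorem \ref{main}. Up to a power of $v$, the
canonical basis element labelled by $A$ sends $x_\mu$ to the Kazhdan--Lusztig
element $C'_w$, where $w$ is longest in the double coset of $A$ \cite{Gr,Lu}. As
$W_\psi$ is a lower set, these elements are related to the $e_A$,
$A\in\Theta_\Sigma(n,r)$, by an invertible triangular matrix. This gives (1).

In (2), $\ep$ is induced by the quotient map $W\to\mbz_m\wr\fS_r$, which identifies
two permutations when their values agree modulo $mr$. It restricts to a bijection
on $W_\psi$, and this bijection is equivariant for $\fS_\la\times\fS_\mu$.
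\end{proof}

\begin{Rems}
(1) The basis of \cite{DDY} does not have property (2) for $m\geq3$. For $n=1$ and
$r=2$ it contains $x_{(2)}(L_1+L_2)^2=x_{(2)}(L_1^2+L_2^2)+2x_{(2)}L_1L_2$.

(2) The staircase $\phi(j)=j-mn$ has the band $0\leq j-i<mn$. So, for invertible
$u_l$, the span of the $e_A$ with $A$ upper triangular already maps onto
$\sS_\bfm(n,r)$, over any ring.

(3) We have not determined which non-closed sets of positions give bases.
\end{Rems}

\section{The commutative algebras $\sS_\bfm(1,k)$ and $\sA_\la$}

For a monic polynomial $P$ of degree $k$ and $c\in\mbz$, put
$P\sh{c}(z)=q^{ck}P(q^{-c}z)$. This multiplies the roots by $q^c$. For
$\bfa\in\mbn^m$, put
$$P_\bfa(z)=\prod_{l=1}^m\prod_{j=0}^{a_l-1}(z-u_lq^j),\qquad
G_\bfa(z)=\prod_{l=1}^m(z-u_lq^{a_l}),$$
so that $fP_\bfa\sh1=G_\bfa P_\bfa$.

By \eqref{bern}, an $\fS_\mu$-invariant polynomial in the $L_j$ commutes with
$x_\mu$. Left multiplication by it is thus an element of
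$\fl_\mu\sS_\bfm(n,r)\fl_\mu$. In particular, we have polynomials
$$Q_i^\mu(z)=\prod_{j\in R_i^\mu}(z-L_j)\,\fl_\mu\qquad(1\leq i\leq n).$$
Write $\sC_k=\sS_\bfm(1,k)$, with $\sC_0=\scR$. By \cite[Prop.~3.5]{DDY}, this
algebra is commutative and is generated by the coefficients of
$P(z)=\prod_{j=1}^k(z-L_j)$. The natural map $\sH_\bfm(\mu_1)\to\sH_\bfm(r)$ induces
a homomorphism
\begin{equation}\label{first}
\sC_{\mu_1}\longrightarrow\fl_\mu\sS_\bfm(n,r)\fl_\mu,\qquad P\longmapsto Q_1^\mu.
\end{equation}

\begin{Prop}\label{rank1}
{\rm(1)} For each $\bfa\in\La(m,k)$ there is an algebra homomorphism
$\chi_\bfa:\sC_k\to\scR$ with $P\mapsto P_\bfa$. Over $\scR_0$, the kernels of the
$\chi_\bfa$ have zero intersection.

{\rm(2)} Every $\scR$-algebra homomorphism from $\sC_k$ to a field sends $P$ to some
$P_\bfa$.

{\rm(3)} There is a monic $G\in\sC_k[z]$ of degree $m$ with
$$fP\sh1=GP,\qquad G(0)=q^kf(0),\qquad\chi_\bfa(G)=G_\bfa.$$
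\end{Prop}

\begin{proof}
By base change we may assume $\scR=\scR_0$. By Lemma \ref{generic},
$\sC_k\otimes\scK_0$ is a product of copies of $\scK_0$ indexed by
$\sP_m(1,k)=\La(m,k)$, and $P$ has components $P_\bfa$. As $\sC_k$ is free and
generated by the coefficients of $P$, we obtain (1). A prime ideal of $\sC_k$ then
contains some $\ker\chi_\bfa$, which gives (2). For (3), divide $fP\sh1$ by the
monic polynomial $P$ and call the quotient $G$. Every $\chi_\bfa$ sends $G$ to
$G_\bfa$ and kills both the remainder and $G(0)-q^kf(0)$. Now use (1).
\end{proof}

Part (3) is a rank one form of the truncation that appears in \cite{BK,Wa}.

Now write $\sS=\sS_\bfm(n,r)$. Order partitions lexicographically, and let
$\kappa^+$ denote the decreasing rearrangement of a composition $\kappa$. For a
partition $\la\in\La(n,r)$, let $J_\la$ be the ideal of $\sS$ generated by the
$\fl_\kappa$ with $\kappa^+>\la$. Put
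$$\sA_\la=\fl_\la(\sS/J_\la)\fl_\la.$$
This algebra commutes with base change, because $\sS$ does.

\begin{Lem}\label{span}
The algebra $\sA_\la$ is generated by the coefficients of $Q_1^\la,\ldots,Q_n^\la$.
\end{Lem}

The proof is given in Appendix A.

Let $\mu'$ be obtained from $\mu\in\La(n,r)$ by interchanging $\mu_i$ and
$\mu_{i+1}$. Let $\omega\in\fS_r$ map $R_i^{\mu'}$ onto $R_{i+1}^\mu$ and
$R_{i+1}^{\mu'}$ onto $R_i^\mu$, both increasingly, and fix the other points. Then
$T_\omega T_j=T_{\omega(j)}T_\omega$ for $s_j\in\fS_{\mu'}$. So left multiplication
by $T_\omega$ is an isomorphism
$$\beta:x_{\mu'}\sH_\bfm(r)\longrightarrow x_\mu\sH_\bfm(r),$$
and $\beta^{\pm1}\in\sS_q(n,r)$. In particular, $\fl_\mu$ and $\fl_{\mu^+}$ generate
the same ideal.

\begin{Lem}\label{swap}
Suppose that $\mu_i\geq\mu_{i+1}$, and let $\la=\mu^+$. Then, modulo $J_\la$,
\begin{itemize}
\item[(1)] $\beta Q_i^{\mu'}\beta^{-1}\equiv(Q_{i+1}^\mu)\sh1$;
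\item[(2)] $Q_i^\mu\equiv\beta Q_i^{\mu'}\beta^{-1}D$ for some
$D\in(\fl_\mu\sS\fl_\mu)[z]$.
\end{itemize}
\end{Lem}

The proof is given in Appendix B. Together the two lemmas describe $\sA_\la$.

\begin{Prop}\label{top}
Let $\la\in\La(n,r)$ be a partition, and put $P_i=(Q_i^\la)\sh{i-1}\in\sA_\la[z]$.
\begin{itemize}
\item[(1)] $\sA_\la$ is commutative and is generated by the coefficients of
$P_1,\ldots,P_n$.
\item[(2)] $P_{i+1}$ divides $P_i$ for $1\leq i<n$.
\item[(3)] For each $i$ there are a rearrangement $\mu$ of $\la$ with $\mu_1=\la_i$
and an isomorphism $\beta_i:x_\mu\sH_\bfm(r)\to x_\la\sH_\bfm(r)$ with
$\beta_i^{\pm1}\in\sS_q(n,r)$, such that $P_i$ is the image of
$\beta_iQ_1^\mu\beta_i^{-1}$. Hence there is a homomorphism $\sC_{\la_i}\to\sA_\la$
with $P\mapsto P_i$.
\end{itemize}
\end{Prop}

\begin{proof}
Part (1) is Lemma \ref{span}. Lemma \ref{swap} with $\mu=\la$ shows that
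$(Q_{i+1}^\la)\sh1$ divides $Q_i^\la$, which is (2). For (3), move the part $\la_i$
to the front past $\la_{i-1},\ldots,\la_1$. These parts are at least $\la_i$, so
Lemma \ref{swap}(1) applies at each of the $i-1$ steps. The last assertion follows
from \eqref{first}.
\end{proof}

\section{Irreducible modules over an arbitrary field}

In this section $\scR=\scK$ is any field, $q\in\scK^\times$, and
$u_1,\ldots,u_m\in\scK$ are arbitrary.

Group the parameters according to their orbits $uq^\mbz$. Consider one orbit, of
cardinality $e\in\{1,2,\ldots,\infty\}$; thus $e=1$ if $u=0$ or $q=1$. List the
parameters in it as $uq^{c_1},\ldots,uq^{c_p}$, with integers
$c_1\geq\cdots\geq c_p\geq c_1-e$. We fix such a list for each orbit.

\begin{Def}
A vector $\bfa\in\mbn^m$ is \emph{cylindric} if, for each orbit, the corresponding
entries $a_1,\ldots,a_p$ of $\bfa$ satisfy
$$c_1+a_1\geq c_2+a_2\geq\cdots\geq c_p+a_p\geq c_1+a_1-e.$$
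A multipartition $\bla$ is \emph{cylindric} if each of its rows
$\bla_i=(\la_i^{(1)},\ldots,\la_i^{(m)})$ is cylindric.
\end{Def}

\begin{Lem}\label{cyl}
Every polynomial $P_\bfa$, $\bfa\in\mbn^m$, equals $P_{\bfa'}$ for a unique
cylindric $\bfa'$. If $\bfa$ and $\bfa'$ are cylindric, then $P_\bfa$ divides
$P_{\bfa'}$ if and only if $a_l\leq a_l'$ for all $l$.
\end{Lem}

\begin{proof}
Different orbits contribute different roots, so we may assume that there is only
one. Put $b_l=c_l+a_l$. If $e<\infty$, extend both sequences to all $l\in\mbz$ by
$b_{l+p}=b_l-e$ and $c_{l+p}=c_l-e$. Then $c$ is weakly decreasing, and $\bfa$ is
cylindric exactly when $b$ is weakly decreasing. For $x\in\mbz$, the multiplicity of
$uq^x$ as a root of $P_\bfa$ is
$$|\{l\mid c_l\leq x<b_l\}|.$$
If $b_l<b_{l+1}$, then $c_{l+1}\leq c_l\leq b_l<b_{l+1}$. Interchanging $b_l$ and
$b_{l+1}$, periodically if $e<\infty$, therefore preserves the inequality $b\geq c$
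and all the multiplicities. It lowers the number of pairs $l<l'$ with $b_l<b_{l'}$,
counted up to translation by $p$, and this number is finite. After finitely many
steps we reach a cylindric vector.

If $b$ is weakly decreasing, then $\{l\mid x<b_l\}$ is an initial segment containing
the fixed initial segment $\{l\mid x<c_l\}$, and the multiplicity is the size of the
difference. So, for cylindric vectors, $P_\bfa$ divides $P_{\bfa'}$ if and only if
$\{l\mid x<b_l\}\subseteq\{l\mid x<b_l'\}$ for all $x$. This means $b\leq b'$.
Uniqueness follows.
\end{proof}

The \emph{highest weight} of a nonzero $\sS$-module $V$ is the largest partition
$\la$ with $\fl_\la V\neq0$. It exists, and $J_\la V=0$, because $\fl_\mu$ and
$\fl_{\mu^+}$ generate the same ideal.

\begin{Thm}\label{simples}
For every cylindric $\bla\in\sP_m(n,r)$ there is a unique simple
$\sS_\bfm(n,r)$-module $L(\bla)$ of highest weight $\la=\la^{(1)}+\cdots+\la^{(m)}$
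such that $Q_i^\la(z)$ acts on $\fl_\la L(\bla)$ as
$$\prod_{l=1}^m\prod_{j=1}^{\la_i^{(l)}}(z-u_lq^{j-i})\qquad(1\leq i\leq n).$$
These modules are absolutely simple and pairwise non-isomorphic, and every simple
module is isomorphic to one of them.
\end{Thm}

\begin{proof}
The displayed condition says that $P_i$ acts as $P_{\bla_i}$. The simple modules of
highest weight $\la$ are the simple $\sS/J_\la$-modules not killed by $\fl_\la$.
They correspond bijectively to the simple $\sA_\la$-modules under
$V\mapsto\fl_\la V$.

As $\sA_\la$ is commutative, a simple $\sA_\la$-module is a quotient field $\scK'$
of $\sA_\la$. By Propositions \ref{top}(3) and \ref{rank1}(2) and Lemma \ref{cyl},
the image of $P_i$ in $\scK'[z]$ is $P_{\bfa_i}$ for a unique cylindric
$\bfa_i\in\La(m,\la_i)$. By Proposition \ref{top}(1), we have $\scK'=\scK$, and the
$\bfa_i$ determine the module. So $\fl_\la V$ is one-dimensional, and $V$ is
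absolutely simple. By Proposition \ref{top}(2) and Lemma \ref{cyl},
$\bfa_1\geq\cdots\geq\bfa_n$ entrywise. Thus the $\bfa_i$ are the rows of a
cylindric multipartition. We have obtained an injection from the isomorphism classes
of simple modules to the cylindric elements of $\sP_m(n,r)$.

To prove surjectivity, first apply this to $\scK_0$. By Lemma \ref{generic} there
are $|\sP_m(n,r)|$ simple modules, so every $\bla\in\sP_m(n,r)$ occurs. Consider the
corresponding character on the algebra $\sA_\la$ over $\scR_0$. By Proposition
\ref{top}(1) its values lie in $\scR_0$, so it is a homomorphism
\begin{equation}\label{char}
\sA_\la\longrightarrow\scR_0,\qquad P_i\longmapsto P_{\bla_i}.
\end{equation}
Base change to $\scK$ gives the required one-dimensional $\sA_\la$-module.
\end{proof}

\begin{Example}\label{counter}
Let $m=r=2$, $n=1$ and $\bfm=(q,1)$, with $q$ not a root of unity. Then
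$P_{(1,1)}=P_{(0,2)}\neq P_{(2,0)}$, so $\sS_\bfm(1,2)$ has two simple modules. In
\cite[Thm 8.5]{DDY} the simple modules are labelled by the Kleshchev multipartitions
in $\sP_m(n,r)$, that is, by those $\bla$ with $D^\bla\neq0$ in the notation of
\cite{DJM}. Here all three elements of $\sP_2(1,2)$ are Kleshchev. Indeed,
$((2),\varnothing)$ is alone in its block, and the other two lie in the block
$$((1^2),\varnothing)\rhd((1),(1))\rhd(\varnothing,(2)).$$
The last member is minimal, so it is Kleshchev. The middle one is Kleshchev because
$L_1$ has the eigenvalue $q$ on $S^{((1),(1))}$ but not on $S^{(\varnothing,(2))}$.
So that labelling fails for this ordering of the parameters.
\end{Example}

A determination of the quasi-hereditary slim algebras was announced in \cite{DDY}.
It follows quickly from Theorem \ref{simples}. The condition that appears is the
semisimple bottom condition of Du and Rui \cite{DR}.

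\begin{Coro}
The algebra $\sS_\bfm(n,r)$ is quasi-hereditary if and only if $u_k\neq q^cu_l$ for
all $k\neq l$ and $0\leq c<r$.
\end{Coro}

\begin{proof}
Truncating the cellular basis of \cite{DJM} makes $\sS_\bfm(n,r)$ cellular, with
cells indexed by $\sP_m(n,r)$. A cellular algebra is quasi-hereditary exactly when
it has as many simple modules as cells \cite{KX}. So we must decide when every
element of $\sP_m(n,r)$ is cylindric.

Under the stated condition, the sets $\{u_l,u_lq,\ldots,u_lq^{r-1}\}$ are disjoint.
Then $P_\bfa$ determines $\bfa$ whenever $|\bfa|\leq r$, and all such $\bfa$ are
cylindric by Lemma \ref{cyl}. If instead $u_k=q^cu_l$ with $0\leq c<r$, consider the
element of $\La(m,r)$ with $a_l=r$ and the one with $(a_l,a_k)=(c,r-c)$. They have
the same polynomial, so one of them is not cylindric.
\end{proof}

\section{The cyclotomic Schur--Weyl duality: central generators}

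In this section $n\geq2$, $\scK$ is a field containing $\mbq(v)$, $q=v^2$, and all
$u_l$ are nonzero.

Over $\scK$, quantum affine $\mathfrak{gl}_n$ is the double Ringel--Hall algebra
$\fD$ of the cyclic quiver with $n$ vertices. It has a decomposition
$$\fD=\mathbf U_v(\widehat{\mathfrak{sl}}_n)\otimes
\scK[\mathsf z_1^+,\mathsf z_1^-,\mathsf z_2^+,\mathsf z_2^-,\ldots],$$
where the first factor is the extended quantum affine $\mathfrak{sl}_n$, generated
by $E_i$, $F_i$, $K_i^{\pm1}$ for $1\leq i\leq n$. Let $\fD^{(t)}$ be the subalgebra
generated by this factor and the $\mathsf z_s^\pm$ with $s\leq t$. We use the
following facts from \cite[\S\S2.2, 2.3, 3.5 and Thms 3.6.3, 3.8.1]{DDF}.
\begin{itemize}
\item[(D1)] There is an epimorphism $\xi_r:\fD\to\sS_\vtg(n,r)$. It sends
$\mathsf z_s^\pm$ to a nonzero multiple of the central element
$X_1^{\pm s}+\cdots+X_r^{\pm s}$.
\item[(D2)] Each $\xi_r(K_i)$ is a linear combination of the $\fl_\mu$, and
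$\fl_\mu\xi_r(E_i)\fl_\mu=\fl_\mu\xi_r(F_i)\fl_\mu=0$. The subalgebra
$\mathbf U_v(\mathfrak{gl}_n)$ of $\fD^{(0)}$ maps onto $\sS_q(n,r)$.
\item[(D3)] The two halves of $\fD$ are Hall algebras, graded by the total dimension
of representations. One is generated by the $E_i$ and the $\mathsf z_s^+$, the other
by the $F_i$ and the $\mathsf z_s^-$. Here $E_i$ and $F_i$ have degree $1$, and
$\mathsf z_s^\pm$ has degree $sn$.
\item[(D4)] If $A$ is upper or lower triangular, then $e_A=\xi_r(h)\fl_\mu$ for some
$\mu$ and some $h$ of degree $\sum_{j=1}^n\sum_{i\in\mbz}|i-j|a_{ij}$ in one of the
halves.
\end{itemize}
The conjecture in \cite[Rems 6.4(2)]{DDY} asserts that there is a $t$ for which the
restriction
$$\xi_{r,\bfm}^{(t)}:\fD^{(t)}\longrightarrow\sS_\bfm(n,r)$$
of $\widetilde\ep\circ\xi_r$ is surjective for all $r$.

\begin{Lem}\label{degree}
Let $\mu\in\La(n,r)$, and let $g$ be an $\fS_\mu$-invariant homogeneous polynomial
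of degree $s\leq t$, either in the $X_j$ or in the $X_j^{-1}$. Then
$g\fl_\mu\in\xi_r(\fD^{(t)})$.
\end{Lem}

\begin{proof}
Take $g$ to be a polynomial in the $X_j^{-1}$. Put $\iota(k)=i$ for $k\in R_i^\mu$.
Let $W'$ be the set of $w\in W$ such that
$$\iota(w(k))-\iota(k)\geq0\ \text{ for all }k,\qquad
\sum_{k=1}^r\big(\iota(w(k))-\iota(k)\big)=sn.$$
Both conditions are preserved by uncrossing, so $W'$ is a lower set. It is a union
of $(\fS_\mu,\fS_\mu)$-double cosets, and it contains $\tau_\bfa$ for all
$\bfa\in\La(r,s)$. Since $X^{-\bfa}=B_{\tau_\bfa}$, Lemma \ref{tri} shows that
$x_\mu g$ lies in the span of the $T_w$ with $w\in W'$. So $g\fl_\mu$ is a linear
combination of elements $e_A$ with $A$ lower triangular, for which the degree in
(D4) is $sn$. These lie in $\xi_r(\fD^{(t)})$ by (D2)--(D4). For a polynomial in the
$X_j$, replace $\iota(w(k))-\iota(k)$ by its negative.
\end{proof}

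Let $H$ be a monic polynomial with invertible constant term over a commutative ring.
For $s\in\mbz$, write $p_s(H)$ for the $s$-th power sum of its roots, expressed
through the coefficients by Newton's identities. Then $p_s(HH')=p_s(H)+p_s(H')$ and
$p_s(H\sh{c})=q^{cs}p_s(H)$. Let $\sC_k^{(t)}$ be the subalgebra of $\sC_k$
generated by the elements
$$p_s(P)=L_1^s+\cdots+L_k^s\qquad(0<|s|\leq t).$$

\begin{Prop}\label{reduce}
The map $\xi_{r,\bfm}^{(t)}$ is surjective for all $r$ if and only if
$\sC_k^{(t)}=\sC_k$ for all $k$. In particular, this property does not depend on
$n$.
\end{Prop}

\begin{proof}
Assume that $\sC_k^{(t)}=\sC_k$ for all $k$. Let $\sU$ be the image of
$\xi_{r,\bfm}^{(t)}$, and let $\sZ$ be the central subalgebra of $\sS$ generated by
the images of all the $\mathsf z_s^\pm$. By (D1), $\sS=\sU\sZ$. By Lemma
\ref{degree} and the assumption, $\sU$ contains the image of \eqref{first} for every
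$\mu$. It also contains $\sS_q(n,r)$. So Proposition \ref{top}(1),(3) gives
$\fl_\la\sS\fl_\la\subseteq\sU+J_\la$ for every partition $\la$. Hence
$$\sS\fl_\la\sS=\sU(\sZ\fl_\la)\sU\subseteq\sU+J_\la.$$
The ideal $J_\la$ is the sum of the $\sS\fl_\kappa\sS$ over the partitions
$\kappa>\la$. Descending induction on $\la$ now gives $\sU=\sS$.

For the converse, take $r=nk$ and $\la=(k,\ldots,k)$. Then $J_\la$ contains every
$\fl_\mu$ with $\mu\neq\la$, so $\sS/J_\la=\sA_\la$. The monic polynomials $P_i$ have
the same degree, so they are equal by Proposition \ref{top}(2). Thus the homomorphism
$$\sC_k\longrightarrow\sA_\la,\qquad P\longmapsto P_1,$$
is surjective over any base ring. Over $\scR_0$ every $\chi_\bfa$ factors through it:
use \eqref{char} for the multipartition whose $n$ rows all equal $\bfa$. By
Proposition \ref{rank1}(1), it is an isomorphism over $\scR_0$, and hence over
$\scK$.

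We obtain an epimorphism $\sS\to\sC_k$. By (D2), it kills the images of $E_i$ and
$F_i$ and sends the image of $K_i$ to a scalar. It sends $\prod_{j=1}^r(z-L_j)$ to
$\prod_{i=1}^nP\sh{1-i}$, so it sends the image of $\mathsf z_s^\pm$ to a multiple
of $p_{\pm s}(P)$. Therefore it maps $\sU$ into $\sC_k^{(t)}$. If $\sU=\sS$, then
$\sC_k^{(t)}=\sC_k$.
\end{proof}

We can now prove the conjecture in its sharp form.

\begin{Thm}\label{bound}
Let $d$ be the number of distinct orbits $u_lq^\mbz$, $1\leq l\leq m$.
\begin{itemize}
\item[(1)] If $t\geq\lfloor m/2\rfloor$, then $\xi_{r,\bfm}^{(t)}$ is surjective for
all $r$.
\item[(2)] If $2t<m-d$, then $\xi_{r,\bfm}^{(t)}$ fails to be surjective for some
$r$.
\end{itemize}
In particular, if all $u_l$ are powers of $q$, then $\xi_{r,\bfm}^{(t)}$ is
surjective for all $r$ if and only if $t\geq\lfloor m/2\rfloor$.
\end{Thm}

\begin{proof}
By Proposition \ref{rank1}(3),
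\begin{equation}\label{power}
p_s(G)=p_s(f)+(q^s-1)p_s(P)\qquad(s\in\mbz).
\end{equation}
It follows that $\sC_k$ is generated by the coefficients of $G$, over any base ring
containing $\mbq(v)$.

(1) Let $t=\lfloor m/2\rfloor$. By \eqref{power}, $\sC_k^{(t)}$ contains $p_s(G)$
for $|s|\leq t$. By Newton's identities it contains the coefficients of
$z^{m-1},\ldots,z^{m-t}$ in $G$. As $G(0)=q^kf(0)$ is a nonzero scalar, the same
identities for the reciprocal polynomial show that it contains the coefficients of
$1,z,\ldots,z^t$. Since $m-t\leq t+1$, it contains all the coefficients. So
$\sC_k^{(t)}=\sC_k$, and Proposition \ref{reduce} applies.

(2) We construct, for one value of $k$, two different homomorphisms from $\sC_k$ to
$\scK[\varepsilon]/(\varepsilon^2)$ that agree on $\sC_k^{(t)}$. Let $\Gamma$ be the
group of all $\sigma\in\fS_m$ with $u_{\sigma(l)}\in u_lq^\mbz$ for every $l$. It is
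a product of $d$ symmetric groups. Choose large integers $b_l$ such that the
elements $y_l=u_lq^{b_l}$ are distinct and such that, for each $\sigma\in\Gamma$,
the equations
$$y_l=u_{\sigma(l)}\,q^{a(\sigma)_{\sigma(l)}}\qquad(1\leq l\leq m)$$
define a vector $\bfa(\sigma)\in\mbn^m$. Multiplying these equations shows that
$\bfa(\sigma)\in\La(m,k)$, where $k=b_1+\cdots+b_m$.

Let $\scR=\scK[\theta_1^{\pm1},\ldots,\theta_m^{\pm1}]$, and let $\widetilde\sC_k$ be
the algebra $\sC_k$ over $\scR$ with parameters $u_1\theta_1,\ldots,u_m\theta_m$.
Consider $\mathscr D=\scR\otimes_{\scR^\Gamma}\scR$ as an algebra over the first
factor, and put $\eta_l=1\otimes\theta_l$. The homomorphism
$$\mathscr D\longrightarrow\prod_{\sigma\in\Gamma}\scR,\qquad
\eta_l\longmapsto(\theta_{\sigma(l)})_\sigma,$$
is injective. Indeed, $\mathscr D$ is free over $\scR$, and the map becomes an
isomorphism over the fraction field by Galois theory. Now
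$$\chi_{\bfa(\sigma)}(G)=\prod_l(z-y_l\theta_{\sigma(l)}),$$
and the coefficients of $G$ generate $\widetilde\sC_k$. So the $\chi_{\bfa(\sigma)}$
together define an $\scR$-algebra homomorphism $\widetilde\sC_k\to\mathscr D$ with
$G\mapsto\prod_l(z-y_l\eta_l)$.

Let $\bfc\in\scK^m$ have sum zero on each $\Gamma$-orbit. An element of
$\scR^\Gamma$ takes the same value at $(1,\ldots,1)$ and at
$(1+c_1\varepsilon,\ldots,1+c_m\varepsilon)$, because its partial derivatives at
$(1,\ldots,1)$ are constant on orbits. So $\theta_l\mapsto1$,
$\eta_l\mapsto1+c_l\varepsilon$ defines a homomorphism on $\mathscr D$. Composing
and specialising, we obtain
$$\pi_\bfc:\sC_k\longrightarrow\scK[\varepsilon]/(\varepsilon^2),\qquad
G\longmapsto\prod_l\big(z-y_l(1+c_l\varepsilon)\big).$$
It satisfies $\pi_\bfc(p_s(G))=\sum_ly_l^s+s\varepsilon\sum_lc_ly_l^s$.

The admissible $\bfc$ form a space of dimension $m-d>2t$. So there is an admissible
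$\bfc\neq0$ with $\sum_lc_ly_l^s=0$ for $0<|s|\leq t$. By \eqref{power}, $\pi_\bfc$
and $\pi_0$ agree on $\sC_k^{(t)}$. They differ on $G$, since the $y_l$ are distinct
and nonzero. Hence $\sC_k^{(t)}\neq\sC_k$, and Proposition \ref{reduce} gives (2).

For the last assertion, take $d=1$ and note that $2t<m-1$ is equivalent to
$t<\lfloor m/2\rfloor$.
\end{proof}

\begin{Rems}
(1) For $d>1$, the least admissible $t$ is characterised by Proposition
\ref{reduce}, but it is not a function of $m$ and $d$. Here are two cases with
$d=m\geq2$. If the $u_l$ are algebraically independent over $\mbq(v)$, then $\sC_k$
is a product of copies of $\scK$ and the scalars $p_1(P_\bfa)$ are distinct. The
least $t$ is then $1$. If $m$ is even and the $u_l$ are the $m$-th roots of unity,
then both $z^{m/2}+1$ and $z^{m/2}-1$ occur among the $P_\bfa$. Their power sums
vanish for $0<|s|<m/2$, so the least $t$ is $m/2$.

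(2) It is also asked in \cite[Rems 6.4(2)]{DDY} whether
$\mathbf U_v(\widehat{\mathfrak{sl}}_n)$ can be replaced by
$\mathbf U_v(\mathfrak{gl}_n)$. This is impossible for $m,r\geq2$, even if all the
central generators are used. Take $\la=(r,0,\ldots,0)$ and $\mu=(r-1,1,0,\ldots,0)$.
Then $\fl_\la\sS_q(n,r)\fl_\mu$ is one-dimensional, so Theorem \ref{main} gives
$$\dim\fl_\la\sZ\sS_q(n,r)\fl_\mu\leq\dim\sC_r=\binom{m+r-1}{r}
<m\binom{m+r-2}{r-1}=\dim\fl_\la\sS\fl_\mu.$$
\end{Rems}

\appendix

\section{Proof of Lemma \ref{span}}

As $\widetilde\ep$ is surjective, we may work in
$\sH_+=\sH_+(r)=\bigoplus_{w\in\fS_r}T_w\scR[X]$. We must show that every
$h\in{}^\la\sH_+^\la$ is the sum of an element $x_\la g$, with
$g\in\scR[X]^{\fS_\la}$, and of elements corresponding to maps that factor through
some $x_\kappa\sH_+$ with $\kappa\in\La(n,r)$ and $\kappa^+>\la$.

Write $h\sim T_wg$ if $h-T_wg$ involves only terms $T_y\scR[X]$ with
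$\ell(y)<\ell(w)$. By \eqref{bern}, $gT_w\sim T_w\,w^{-1}(g)$. Let $w_\alpha$ denote
the longest element of $\fS_\alpha$.

Call $w\in\fS_r$ \emph{$(\alpha,\gamma)$-maximal} if it is longest in
$\fS_\alpha w\fS_\gamma$. This means that $w$ decreases on each $R_j^\gamma$ and
$w^{-1}$ decreases on each $R_i^\alpha$. The \emph{cells} of $w$ are the sets
$R_j^\gamma\cap w^{-1}(R_i^\alpha)$. They are intervals, and $w$ maps each of them
decreasingly onto an interval. Call $g\in\scR[X]$ \emph{admissible} for $w$ if it is
symmetric in the variables of each cell.

\medskip\noindent
\emph{Step 1. If $w$ is $(\alpha,\gamma)$-maximal and $g$ is admissible, then
$h\sim T_wg$ for some $h\in{}^\alpha\sH_+^\gamma$.}

We use the elements of \cite[\S4]{DDY}. Let $d$ be shortest in the double coset of
$w$, and let $\fS_\nu=d^{-1}\fS_\alpha d\cap\fS_\gamma$. For
$g'\in\scR[X]^{\fS_\nu}$, put
$$h=x_\alpha T_d\,g'\sum_yT_y,$$
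where $y$ runs over the shortest representatives of $\fS_\nu\backslash\fS_\gamma$.
Since $x_\alpha T_d\in\sH(r)x_\nu$ and $g'$ commutes with $x_\nu$, we have
$h\in\sH_+x_\gamma$. If $y_0$ is the longest of the $y$, then $w=w_\alpha dy_0$ and
$h\sim T_w\,y_0^{-1}(g')$. Finally,
$y_0^{-1}\fS_\nu y_0=w^{-1}\fS_\alpha w\cap\fS_\gamma$ is the stabiliser of the
cells. So we may take $g'=y_0(g)$.

\medskip\noindent
\emph{Step 2. Let $h=\sum_yT_yg_y\in{}^\la\sH_+^\la$, and let $w$ have maximal
length subject to $g_w\neq0$. Then $w$ is $(\la,\la)$-maximal and $g_w$ is
admissible.}

Let $s_i\in\fS_\la$. The equation $T_ih=qh$ gives $g_{s_iy}=g_y$ for all $y$, so
$s_iw<w$. The terms of length $\ell(w)+1$ in $hT_i=qh$ show that $ws_i<w$. Thus $w$
is maximal.

Now let $p$ and $p+1$ lie in one cell. Then $ws_p=s_iw$ for some $s_i\in\fS_\la$, so
$g_{ws_p}=g_w$. Right multiplication by $T_p$ preserves each summand
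$T_y\scR[X]\oplus T_{ys_p}\scR[X]$. The component of $h$ in the summand for $y=w$ is
$T_{ws_p}(1+T_p)g_w$. So $hT_p=qh$ and \eqref{bern} give
$$0=(1+T_p)g_w(T_p-q)=(1+T_p)(X_{p+1}-qX_p)\,\partial_p(g_w).$$
Hence $\partial_p(g_w)=0$, as required.

\medskip\noindent
\emph{Step 3. Let $w\neq w_\la$ be $(\la,\la)$-maximal and let $g$ be admissible.
Then $h\sim T_wg$ for some $h\in{}^\la\sH_+^\la$ that corresponds to a sum of maps
factoring through $x_\kappa\sH_+$, where $\kappa^+>\la$.}

Write $C_{ij}=R_j^\la\cap w^{-1}(R_i^\la)$. For $p\in C_{ij}$, put
$$i(p)=i,\qquad j(p)=j,\qquad k(p)=\min(i,j).$$
Let $\kappa_k=|\{p\mid k(p)=k\}|$. As $k(p)\leq j(p)$, the partial sums of $\kappa$
are at least those of $\la$. If $\kappa=\la$, then $i(p)\geq j(p)$ for all $p$.
Since $\sum_pi(p)=\sum_pj(p)$, this would force $w\in\fS_\la$. So $\kappa$ strictly
dominates $\la$, and $\kappa^+>\la$.

Let $y\in\fS_r$ map each set $\{p\mid k(p)=k\}$ increasingly onto $R_k^\kappa$. It is
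shortest in $\fS_\kappa y$. Put $w_1=wy^{-1}$ and $w_2=w_\kappa y$. We verify three
facts, always with $p<p'$, so that $j(p)\leq j(p')$.
\begin{itemize}
\item[(a)] $\ell(w)=\ell(w_1)+\ell(y)$. If $y(p)>y(p')$, then
$k(p')<k(p)\leq j(p')$. Hence $i(p')=k(p')<i(p)$ and $w(p)>w(p')$. So every
inversion of $y$ is an inversion of $w$.
\item[(b)] $w_2$ is $(\kappa,\la)$-maximal. By construction $w_2$ decreases on each
level set of $k$, and $w_2^{-1}$ decreases on each $R_k^\kappa$. On $R_j^\la$ the
function $k$ is weakly decreasing, so $w_2$ decreases there.
\item[(c)] $w_1$ is $(\la,\kappa)$-maximal. If $k(p)=k(p')$, then $j(p)=j(p')$ or
$i(p)\geq i(p')$, and in both cases $w(p)>w(p')$. So $w_1$ decreases on each
$R_k^\kappa$. If $i(p)=i(p')$, then $k(p)\leq k(p')$, so $y(p)<y(p')$, while
$w(p)>w(p')$. So $w_1^{-1}$ decreases on each $R_i^\la$.
\end{itemize}

Let $g_1$ and $g_2$ be admissible for $w_1$ and $w_2$. By Step 1, choose
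$h_1\in{}^\la\sH_+^\kappa$ and $h_2\in{}^\kappa\sH_+^\la$ with $h_1\sim T_{w_1}g_1$
and $h_2\sim T_{w_2}g_2$. Then $h_2=x_\kappa h_2'$ with $h_2'\sim T_yg_2$. The
composite of the two corresponding maps sends $x_\la$ to $h_1h_2'$, and (a) gives
$$h_1h_2'\sim T_w\,y^{-1}(g_1)\,g_2.$$

It remains to see that the products $y^{-1}(g_1)g_2$ span all polynomials admissible
for $w$. Their span is the algebra generated by the symmetric polynomials in the
level sets of the two maps $p\mapsto(i(p),k(p))$ and $p\mapsto(k(p),j(p))$. These
level sets include every $C_{ij}$ with $i\neq j$, and every union
$\bigcup_{i\geq j}C_{ij}$. Divide the monic polynomial $\prod(z-X_p)$ of this union
by those of the $C_{ij}$ with $i>j$. The coefficients of the quotient are, up to
sign, the elementary symmetric polynomials of $C_{jj}$. So these also lie in the
algebra, and Step 3 is proved.

\medskip
Now take $h\in{}^\la\sH_+^\la$. By Step 2, each of its terms of maximal length is
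$T_wg$ with $w$ maximal and $g$ admissible. If $w\neq w_\la$, we cancel this term by
Step 3. If $w=w_\la$, then $g$ is $\fS_\la$-invariant and we cancel it with
$x_\la g$. Induction on the maximal length proves the lemma.\qed

\section{Proof of Lemma \ref{swap}}

Put $a=\mu_i$ and $b=\mu_{i+1}$, so that $a\geq b$. The computation involves only
the $T_j$ and $L_j$ belonging to $R_i^\mu\cup R_{i+1}^\mu$. These commute with the
other factors of $x_\mu$, and the relation $f(L_1)=0$ is not used. We therefore omit
the other parts of $\mu$ and number this set $1,\ldots,a+b$.

We first recall the semistandard basis theorem for $\sH=\sH(a+b)$ over
$\mbz[q^{\pm1}]$; see \cite[Ch.~4]{Ma}. The module $\Hom_\sH(x_{(a,b)}\sH,x_\nu\sH)$
has a basis indexed by the pairs of semistandard tableaux of a common shape $\kappa$
and of contents $\nu$ and $(a,b)$. The basis element of such a pair factors through
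$x_\kappa\sH$. Necessarily $\kappa=(a+c,b-c)$ with $c\geq0$. Call a map \emph{higher}
if it is a combination of basis elements with $c>0$. After induction to
$\sH_\bfm(r)$, any element of $\sS$ obtained by following a higher map with another
homomorphism lies in $J_\la$.

In each of the following cases there is exactly one basis element with $c=0$.
\begin{itemize}
\item For $\nu=(a,k,b-k)$, it is the inclusion.
\item For $\nu=(b,a)$, it is left multiplication by $Y=\sum_yT_y$, where $y$ runs
over the shortest representatives of $\fS_{(b,a)}/\fS_{(b,a-b,b)}$.
\end{itemize}

\medskip\noindent
\emph{Proof of {\rm(1)}.} Fix $1\leq k\leq b$, and let $\sigma_k$ be the $k$-th
elementary symmetric polynomial. Let $Y_k=\sum_yT_y$, summed over the shortest
representatives of $\fS_b/\fS_{(k,b-k)}$. Let $Y_k'=T_\omega Y_kT_\omega^{-1}$; this
is $Y_k$ with all indices raised by $a$. The relation $T_jL_j=qL_{j+1}T_j^{-1}$
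gives, by induction on the length of such a representative $y$,
$$T_yL_1\cdots L_k\,x_{(b)}=L_{y(1)}\cdots L_{y(k)}\,x_{(b)}.$$
Thus $\sigma_k(L_1,\ldots,L_b)x_{(b)}=Y_kL_1\cdots L_kx_{(b)}$, as in
\cite[\S5]{DDY}. The same holds with all indices raised by $a$.

Let $w\in\fS_{a+k}$ be given by $w(j)=a+j$ for $j\leq k$ and $w(k+j)=j$ for
$j\leq a$. Put
$$N=T_wL_1\cdots L_kT_w^{-1},\qquad\Delta=q^{-ak}T_wT_{w^{-1}}.$$
Both commute with $T_j$ for $s_j\in\fS_{(a,k,b-k)}$. Applying $T_jL_jT_j=qL_{j+1}$
along a reduced expression of $w$ gives $L_{a+1}\cdots L_{a+k}=N\Delta$. Moreover
$T_\omega=T_wT_{w'}$, where $w'$ fixes $1,\ldots,k$. So
$T_\omega L_1\cdots L_kT_\omega^{-1}=N$. As operators on $x_{(a,b)}\sH_\bfm(r)$, we
therefore have
\begin{equation}\label{two}
\sigma_k(L_{a+1},\ldots,L_{a+b})=Y_k'N\Delta,\qquad
\beta\,\sigma_k(L_1,\ldots,L_b)\,\beta^{-1}=Y_k'N.
\end{equation}
Here $Y_k'N$ maps $x_{(a,k,b-k)}\sH_\bfm(r)$ into $x_{(a,b)}\sH_\bfm(r)$. The map
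$\Delta:x_{(a,b)}\sH\to x_{(a,k,b-k)}\sH$ is $\gamma$ times the inclusion plus a
higher map, for some $\gamma\in\mbz[q^{\pm1}]$.

To find $\gamma$, use the simple left $\sH$-module $S^{(a,b)}$ over $\mbq(q)$, with
$L_1$ acting as $1$. It is killed by $x_{(a+c,b-c)}$ for $c>0$. The space
$x_{(a,b)}S^{(a,b)}$ is spanned by the seminormal vector $\mathbf e$ of the
row-reading tableau. So $\Delta\mathbf e=\gamma\mathbf e$. The contents of the second
row give
$$L_{a+1}\cdots L_{a+k}\,\mathbf e=q^{\binom k2-k}\mathbf e.$$
On the other hand, $T_1,\ldots,T_{k-1}$ act as $q$ on $T_w^{-1}\mathbf e$, so
$N\mathbf e=q^{\binom k2}\mathbf e$. Hence $\gamma=q^{-k}$. Now \eqref{two} yields
$$\beta\,\sigma_k(L_1,\ldots,L_b)\,\beta^{-1}\equiv
q^k\sigma_k(L_{a+1},\ldots,L_{a+b})\pmod{J_\la}$$
for all $k$, which is (1).

\medskip\noindent
\emph{Proof of {\rm(2)}.} Let $F$ and $F_z$ be left multiplication by $Y$ and by
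$Y\prod_{b<j\leq a}(z-L_j)$. The product commutes with $x_{(b,a-b,b)}$, so $F$ and
the coefficients of $F_z$ map $x_{(a,b)}\sH_\bfm(r)$ into $x_{(b,a)}\sH_\bfm(r)$.
Since $Y$ commutes with $L_1,\ldots,L_b$, we have $FQ_i^\mu=Q_i^{\mu'}F_z$. By the
case $\nu=(b,a)$ above, $\beta^{-1}\equiv\gamma'F$ modulo $J_\la$ for some scalar
$\gamma'$. Hence
$$Q_i^\mu\equiv\gamma'\beta FQ_i^\mu
=\beta Q_i^{\mu'}\beta^{-1}\cdot\gamma'\beta F_z\pmod{J_\la},$$
and we take $D=\gamma'\beta F_z$.\qed

\end{document}
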